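\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Fast Leja points]{Fast Leja points: convergence, and a polynomial bound on the Lebesgue constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fast Leja points of Baglama, Calvetti and Reichel have the equilibrium distribution on every arc or curve with a bi-H\"older parametrization. On an interval, we show that they are Leja points up to a constant factor, and that their Lebesgue constants grow at most polynomially.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Given distinct points $e_0,e_1,\dots$ of a compact set $K\subset\C$, put
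\[
\omega_k(z)=\prod_{j=0}^{k-1}(z-e_j),\qquad
\Lambda_k=\max_{z\in K}\sum_{j=0}^{k-1}\left|\frac{\omega_k(z)}{(z-e_j)\,\omega_k'(e_j)}\right|.
\]
The Lebesgue constant $\Lambda_k$ is the norm of Lagrange interpolation at the first $k$ nodes. For $0<\tau\le1$, we call $(e_k)$ a $\tau$-Leja sequence if
\begin{equation}\label{tau}
|\omega_k(e_k)|\ge\tau\,\|\omega_k\|_K,\qquad k\ge1.
\end{equation}
Leja sequences correspond to $\tau=1$. Each of their points costs a global maximization.

In 1998, Baglama, Calvetti and Reichel \cite{BCR} proposed a cheap substitute. Let $\gamma:[0,1]\to\C$ parametrize a Jordan arc or a Jordan curve, and let $K$ be the arc or the closed domain bounded by the curve. Start from $e_0=\gamma(0)$ and, for an arc, $e_1=\gamma(1)$. The parameters of $e_0,\dots,e_{k-1}$ cut $[0,1]$ into intervals. These intervals, and their images, are the \emph{gaps} at time $k$. The images of their midpoints are the \emph{candidates}. One takes for $e_k$ any candidate at which $|\omega_k|$ is largest. The result is a \emph{fast Leja sequence}.

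The computations of \cite{BCR} suggest that these points behave like Leja points, and they have been used on that basis ever since. As far as we know, it has remained open, even for an interval, whether they have the equilibrium distribution, and whether their Lebesgue constants grow polynomially. These are the questions we address.

\vskip0.2cm
Here is what is known for related sequences.

On the unit disk with its usual parametrization, the description of Bia\l as-Cie\.z and Calvi \cite{BC} shows that the maximum is always attained at a candidate, so fast Leja points are Leja points. In this case Ouna\"{\i}es \cite{Ou} proved the bound $\Lambda_k\le k$ conjectured by Calvi and Phung \cite{CP}.

For Leja sequences on other sets, Taylor and Totik \cite{TT} obtained $\Lambda_k^{1/k}\to1$ under geometric assumptions, and Totik \cite{To} did so for all nonpolar sets. Andrievskii and Nazarov \cite{AN} proved that for each $\tau\in(0,1]$ there are $A$ and $C$ such that every $\tau$-Leja sequence of $[-1,1]$ satisfies
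\begin{equation}\label{AN}
\Lambda_k\le Ck^{A}.
\end{equation}
Improved bounds on the real line were recently given by Pouchol \cite{Po}.

These results, like the theory of pseudo-Leja sequences in \cite{BC}, assume that $|\omega_k(e_k)|$ is not much smaller than $\|\omega_k\|_K$. For fast Leja points this is the difficulty: there are at most $k$ candidates, too few to control a general polynomial of degree $k$.

\vskip0.2cm
Our first result concerns convergence. It covers polygons, for instance. For a closed curve, $|s-t|$ denotes the distance in $\R/\Z$.

\begin{theorem}\label{curves}
Assume that $c|s-t|^{a}\le|\gamma(s)-\gamma(t)|\le C|s-t|^{1/a}$ for some $a\ge1$ and $c,C>0$. Then, for every fast Leja sequence, $\frac1k\sum_{j<k}\delta_{e_j}$ converges weakly to the equilibrium measure of $K$, and
\[
\lim_{k\to\infty}|\omega_k(e_k)|^{1/k}=\lim_{k\to\infty}\|\omega_k\|_K^{1/k}=\capa K.
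\]
The Lagrange interpolants of any function holomorphic near $K$ converge to it uniformly on $K$.
\end{theorem}

To go further on the interval, we use a strategy that resembles that of \cite{Ou}. There, the binary structure of the nodes and the extremal property of the last node yield a recursive inequality for a quadratic quantity, the quadratic Lebesgue function of Chkifa \cite{Ch}. The recursion is run along successive doublings of $k$, and the Cauchy--Schwarz inequality finishes the proof. Fast Leja points have no exact formula, but their gaps form a binary tree. We pair each gap with its twin in this tree, and we use a weighted square function of the nodes as the quadratic quantity. This gives our main estimate.

\begin{proposition}\label{main}
Every fast Leja sequence of $[-1,1]$, with $\gamma(t)=2t-1$, is a $\tau$-Leja sequence for some $\tau>0$. Moreover, write $e_j=\cos\theta_j$ with $\theta_j\in[0,\pi]$. There are $c,C>0$ such that, for all $k\ge2$, any two neighbours among $\theta_0,\dots,\theta_{k-1}$ are at a distance between $c/k$ and $C/k$.
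\end{proposition}

Combining Proposition \ref{main} with \eqref{AN}, we obtain:

\begin{theorem}\label{lebesgue}
For every fast Leja sequence of $[-1,1]$ there are constants $A$ and $C$ such that $\Lambda_k\le Ck^A$ for all $k\ge1$.
\end{theorem}

\begin{remark}
By Jackson's theorem, interpolation at these points converges uniformly for every function of class $C^p$ with $p>A$. We do not compute $\tau$ or $A$, and we claim no polynomial bound for general curves.
\end{remark}

Some familiar ideas enter the proofs. Energy increments of greedy sequences are estimated in \cite{St} and \cite{BMMS}, without localization. The functions $\phi_g$ of Lemma \ref{positive} express the fact that Carleson families are sparse \cite{LN}. Lemma \ref{count} is a decay argument in the manner of De Giorgi and Moser.

\section{Proof of Theorem \ref{curves}}

We use classical potential theory, as found in \cite{Ra}, and assume that $K$ has diameter at most $1$. Let $Z$ be the closure of the set of nodes and put
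\[
V_k=\prod_{i<j<k}|e_i-e_j|=\prod_{j<k}|\omega_j(e_j)|.
\]
By the Fekete--Szeg\H{o} theorem,
\begin{equation}\label{fekete}
\limsup V_k^{2/k^2}\le\capa Z.
\end{equation}
If $V_k^{2/k^2}\to\capa Z>0$, the nodes are distributed according to the equilibrium measure $\mu_Z$.

Suppose first that $\capa Z>0$. We claim that
\begin{equation}\label{lower}
\liminf|\omega_k(e_k)|^{1/k}\ge\capa Z.
\end{equation}
Let $\varepsilon>0$. By Lusin's theorem and the continuity principle, there is a probability measure $\sigma\le(1+\varepsilon)\mu_Z$ with a finite continuous potential. It has no atoms, and Frostman's theorem gives
\[
\int\log|\zeta-z|\,d\sigma(\zeta)\ge(1+\varepsilon)\log\capa Z,\qquad z\in Z.
\]
If $\zeta\in Z$ is not a node, let $\pi_k(\zeta)$ be the candidate of the gap containing $\zeta$ at time $k$. A gap whose interior meets $Z$ is eventually bisected, so $\pi_k(\zeta)\to\zeta$ uniformly. In the parameter, an existing node is at most twice as far from $\zeta$ as from $\pi_k(\zeta)$. Hence
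\[
\log|\pi_k(\zeta)-e_j|\ge a^2\log|\zeta-e_j|-C,\qquad j<k.
\]
By Dini's theorem, the $\sigma$-integral of the right side over $\{|\zeta-e_j|<\delta\}$ tends to $0$ with $\delta$, uniformly in $j$. Outside this disk we use the uniform convergence of $\pi_k$. Therefore
\[
\frac1k\log|\omega_k(e_k)|\ge\frac1k\sum_{j<k}\int\log|\pi_k(\zeta)-e_j|\,d\sigma(\zeta)\ge(1+\varepsilon)\log\capa Z-o(1).
\]
This proves \eqref{lower}. It follows that the nodes are distributed according to $\mu_Z$.

Next, suppose that some gap is never bisected, and let $z\notin Z$ be its candidate. For large $k$ we have $|\omega_k(e_k)|\ge|\omega_k(z)|\ge\operatorname{dist}(z,Z)^k$, so $\capa Z>0$ by \eqref{fekete}. The set $Z$ lies in a Jordan arc. Its complement is thus connected, and its Green function $g_Z$ is positive at $z$. By the first step,
\[
\liminf|\omega_k(e_k)|^{1/k}\ge\lim|\omega_k(z)|^{1/k}=e^{g_Z(z)}\capa Z>\capa Z,
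\]
contrary to \eqref{fekete}.

So $Z=\gamma([0,1])$, which has the same capacity and equilibrium measure as $K$. Since $K$ is regular, the principle of descent gives $\limsup\|\omega_k\|_K^{1/k}\le\capa K$. With \eqref{lower}, this proves both limits. The last assertion is then the Kalm\'ar--Walsh theorem \cite[Chapter VII]{Wa}. \qed

\section{Proof of Proposition \ref{main}}

For $k\ge2$, let $\delta_k$ be the largest distance between neighbours among $\theta_0,\dots,\theta_{k-1}$. Theorem \ref{curves} shows that $\delta_k\to0$. Our main task is to bound $k\delta_k$. Put
\[
h_k(x)=\log|\omega_k(e_k)|-\log|\omega_k(x)|,\qquad H_k(\theta)=h_k(\cos\theta).
\]
A \emph{cell} is an interval which has been a gap at some time up to $k$. Cells are dyadic subintervals of $[-1,1]$ and are unions of gaps. Each gap $g\ne[-1,1]$ is one half of a cell. The other half is a cell $g'$, the \emph{twin} of $g$.

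We write $h=h_k$ and rescale the variable freely. Let $g$ be a gap of length $1$ with midpoint $z$, and let $u_j=e_j-z$, so that $|u_j|\ge1/2$. Then $h(z)\ge0$ and
\begin{equation}\label{taylor}
h(x)=h(z)+s(x-z)+q(x),
\end{equation}
where
\[
s=\sum_{j<k}\frac1{u_j},\qquad q(x)=-\sum_{j<k}\left(\log\left|1-\frac{x-z}{u_j}\right|+\frac{x-z}{u_j}\right).
\]
On $g$ we have $q\ge0$ and $q(z+v)+q(z-v)\ge v^2\sum u_j^{-2}$. Consequently
\begin{equation}\label{mean}
\int_g h\ge h(z)+\frac1{24}\sum_{j<k}u_j^{-2}.
\end{equation}
In particular, $h$ has a nonnegative integral over every cell. We shall need a stronger form of this fact for the arcsine weight, and the endpoints require a preliminary lemma.

\begin{lemma}\label{end}
There are absolute constants $N_i$ with the following property. If a gap of length $d$ contains an endpoint of $[-1,1]$, then at most $N_i$ nodes lie within distance $2^id$ of this endpoint.
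\end{lemma}

\begin{proof}
Take coordinates in which the endpoint is $0$ and the gap is $[0,1]$. We have $N_0=2$, and we argue by induction. Let $y_1,\dots,y_m$ be the nodes in $(2^i,2^{i+1})$, in order of appearance. When $y_l$ was chosen, $2^i$ was already a node, so there was a candidate $z\le2^{i-1}$ at distance at least $1/2$ from all the nodes.

For an earlier node $e$, the ratio $|y_l-e|/|z-e|$ is at most $1$ if $e\ge2^{i+1}$, and at most $2^{i+2}$ if $e\le2^i$. Since $y_l$ was preferred to $z$,
\[
1\le2^{(i+2)N_i}\prod_{j<l}\frac{|y_l-y_j|}{2^{i-1}}.
\]
Multiply over $l$. The points $y_l/2^{i-1}$ lie in an interval of transfinite diameter $1/2$, so
$1\le2^{(i+2)N_im}(1/2+o(1))^{m(m-1)/2}$ as $m\to\infty$. This bounds $m$.
\end{proof}

\begin{lemma}\label{positive}
There are absolute constants $\varepsilon_0>0$ and $C_0\ge1$ with the following property. Let $0<R\le1$, and let $\rho$ be a probability density on $\R$ such that $\log\rho$ is $1/R$-Lipschitz. If $\delta_k\le\varepsilon_0R$, then
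\[
\int|H_k|\,\rho\le C_0\left(1+\int H_k\,\rho\right).
\]
\end{lemma}

\begin{proof}
The image of $\rho\,d\theta$ under the cosine is $w\,dx$, where $w(x)=\tilde\rho(\arccos x)/\sqrt{1-x^2}$ and $\log\tilde\rho$ is $1/R$-Lipschitz. For each gap $g$ put $S_g=(\inf_gw)\int_gh\ge0$, and let $S=\sum_gS_g$. Since $|h|=h+2h^-$, it is enough to prove that
\begin{equation}\label{two}
\int h^-w\le C_1S\qquad\text{and}\qquad\int hw\ge\frac S{20}-C.
\end{equation}

\emph{The first inequality.} For $x\in g'$, let $\nu_g(x)$ be the number of gaps $f$ with $x\in f'\subsetneq g'$. Put $\phi_g=2^{-\nu_g}$ on $g'$ and $\phi_g=0$ elsewhere. The gaps $f$ in question lie in $g'$, so the mean of $\nu_g$ on $g'$ is at most $1$. By convexity, $\int\phi_g\ge|g|/2$. The twins containing a given point are nested, so $\sum_g\phi_g\le2$ almost everywhere. Also, $\phi_g$ is constant on each gap, so $\int\phi_gh\ge0$.

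Normalize $|g|=1$. A termwise estimate gives $\int_{g'}|q|\le C\sum u_j^{-2}$. On $g'$, the difference $x-z$ has constant sign and modulus at least $1/2$. Integrating \eqref{taylor} against $\phi_g$ and using \eqref{mean}, we find
\[
\sup_gh^-\le\frac{|s|}2\le C\left(\int\phi_gh+\int_gh\right).
\]
The mean of $w$ on $g$ is at most $C\inf_{g\cup g'}w$. Indeed this holds for $(1-x^2)^{-1/2}$, and the angular length of $g\cup g'$ is at most $C\delta_k\le CR$. Multiplying by $\int_gw$ and summing over $g$ gives the first inequality in \eqref{two}, with an absolute constant $C_1$.

\emph{The second inequality.} Let $\kappa>0$ be small. If $w_1\le w\le(1+\kappa)w_1$ on $g$, then
\begin{equation}\label{replace}
\int_ghw\ge\int_ghw_1-\kappa\int_gh^-w.
\end{equation}
Call $g$ \emph{inner} if its distance to $\{-1,1\}$ is at least $D|g|$. When $D$ is large and $\varepsilon_0$ is small, we may take $w_1=\inf_gw$ on every inner gap. Then $\int_ghw_1=S_g$.

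The other gaps, and the cells $I$ attached to them below, lie within angular distance $CD\delta_k$ of an endpoint. Place this endpoint at $0$. After decreasing $\varepsilon_0$, we may take for $w_1$ a constant multiple of $x^{-1/2}$ on that whole neighbourhood.

Normalize such a gap to $g=[b-1,b]$, where $b\ge1$ is an integer. By \eqref{taylor},
\begin{equation}\label{moment}
\int_ghw_1\ge w_1(b)\left(\int_gh-m_bs\right),\qquad m_b=\sqrt b\int_g\frac{z-x}{\sqrt x}\,dx>0.
\end{equation}
We have $m_1=1/3$. For $b\ge2$, the convexity of $v\mapsto(z-v)^{-1/2}-(z+v)^{-1/2}$ gives
\[
m_b\le\frac1{12}\left(\Big(1-\frac1b\Big)^{-1/2}-1\right)\le\frac{\sqrt2-1}{6b}\le\frac1{14b}.
\]
To bound $s$, let $I$ be a cell to the right of $g$, with midpoint $z+d$. From $h(z)\ge0$ and $\log|1-v|\le-v+2(v-1)_+$, we get
\begin{equation}\label{slope}
d\,s\le\frac1{|I|}\int_Ih+\sum_{j<k}\frac2{|I|}\int_I\left(\frac{x-z}{u_j}-1\right)_+dx.
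\end{equation}

If $b=1$, take $I=[8,16]$. By Lemma \ref{end}, the sum in \eqref{slope} is bounded. Since $d\ge8$, $w_1(1)=4w_1(16)$ and $\int_g w\le1$, we obtain
\begin{equation}\label{first}
\int_ghw_1\ge\frac{S_g}{1+\kappa}-\frac1{48}\sum_{f\subset I}S_f-C.
\end{equation}

If $b\ge2$, write $b=p\ell$ with $p$ odd and $\ell$ a power of $2$. The node $b$ was created by bisecting $[b-\ell,b+\ell]$, so $I=[b,b+\ell]$ is a cell, and $d=(\ell+1)/2$. Only nodes in $I$ contribute to the sum in \eqref{slope}, each by
\[
\frac{(\ell+\frac12-u_j)^2}{\ell u_j}\le\frac{4(\ell+\frac12)^3}{27\ell}\,u_j^{-2}.
\]
Thus, by \eqref{mean},
\[
s\le\int_Ih+\frac{64(\ell+\frac12)^3}{9\ell(\ell+1)}\int_gh\le\int_Ih+\frac{28b}3\int_gh.
\]
Here the middle coefficient is at most $28\ell/3$ if $\ell\ge2$. If $\ell=1$, it equals $12$ and $b\ge3$. Since $w_1(b)\le\sqrt2\inf_Iw_1$, inequality \eqref{moment} now gives
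\begin{equation}\label{others}
\int_ghw_1\ge\frac{S_g}{3(1+\kappa)}-\frac1{9p}\sum_{f\subset I}S_f.
\end{equation}

In \eqref{others}, the cell $I$ determines $g$, and $p=\operatorname{dist}(0,I)/|I|$. Along the nested cells containing a given gap $f$, the number $p$ at least doubles at each step, so $\sum1/p\le2$. Summing \eqref{replace} over all gaps and using \eqref{first} and \eqref{others}, we arrive at
\[
\int hw\ge\left(\frac1{3(1+\kappa)}-\frac29-\frac1{48}-\kappa C_1\right)S-C.
\]
The coefficient exceeds $1/20$ when $\kappa$ is small.
\end{proof}

As a first consequence,
\begin{equation}\label{excess}
H_k\ge-Ck\delta_k,\qquad k\ge2.
\end{equation}
To see this, note that
\begin{equation}\label{Hk}
H_k(\theta)=\text{const}-\sum_{j<k}\sum_\pm\log|1-e^{i(\theta\pm\theta_j)}|.
\end{equation}
Let $\rho$ be the Poisson kernel of the point $\theta+iR$, with $R=\delta_k/\varepsilon_0$. For all but finitely many $k$ we have $R\le1$, and Lemma \ref{positive} gives $\int H_k\rho\ge-1$. Since $|1-e^{-R+iv}|\ge e^{-R/2}|1-e^{iv}|$, we also have $\int H_k\rho\le H_k(\theta)+kR$. As $k\delta_k\ge\pi$, this proves \eqref{excess}.

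The binary tree also prevents the nodes from clustering.

\begin{lemma}\label{count}
There is $\alpha\in(0,1]$ with the following property. Suppose that $\lambda\le m$ and that $k\delta_k\le\lambda$ for $2\le k\le m$. Then, for these $k$ and for $0<t\le\lambda/m$,
\[
\#\{j<k:\ |\theta_j-\theta_k|\le t\}\le C\lambda\,(mt/\lambda)^\alpha.
\]
\end{lemma}

\begin{proof}
Let $g$ be the gap with midpoint $e_k$, and let $F(r)\ge0$ be the maximum of $-h_k$ on the complex disk $|z-e_k|\le r$. If $|g|\le r\le2$, there is a cell $I\ni e_k$ with $r/2<|I|\le r$.

For a nonnegative superharmonic function on the disk of radius $2r$, the mean over $I$ is at most $C$ times the infimum on the disk of radius $r$. This follows from Harnack's inequality for positive harmonic functions, and for Green functions with pole at distance at least $3r/2$ from the centre. For the other Green functions, both quantities are comparable to $1$. The Riesz decomposition gives the general case.

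Apply this to $F(2r)+h_k$, whose mean over $I$ is at least $F(2r)$. We obtain, for an absolute $\alpha\in(0,1]$,
\[
F(r)\le2^{-\alpha}F(2r),\qquad|g|\le r\le2.
\]
Put $\Delta(t)=t(t+\sin\theta_k)$ and $t'=\lambda/m$. The Green function of $[-1,1]$ is $O(t')$ on the disk of radius $2\Delta(t')$ about $e_k$. So \eqref{excess} and the Bernstein--Walsh inequality give $F(2\Delta(t'))\le C\lambda$.

The nodes to be counted are within $\Delta(t)$ of $e_k$. If there is one, then $|g|\le2\Delta(t)$. By Jensen's formula, their number is at most
\[
\frac{F(2\Delta(t))}{\log2}\le C\left(\frac{\Delta(t)}{\Delta(t')}\right)^\alpha F(2\Delta(t'))\le C\lambda\,(t/t')^\alpha.\qedhere
\]
\end{proof}

\vskip0.2cm
Assume from now on, for a contradiction, that $k\delta_k$ is unbounded. We may then choose $n$ such that
\[
\lambda:=n\delta_n=\max_{2\le k\le n}k\delta_k
\]
is arbitrarily large. Note that $\lambda/n\to0$ as $\lambda\to\infty$. Let $\xi$ be the centre of an angular gap of length $\delta_n$ at time $n$.

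Let $Y_k$ be the family of points $\pm\theta_j+2\pi l$, with $j<k$ and $l\in\Z$, counted with multiplicity. Only the multiples of $\pi$ occur twice. Applying Lemma \ref{count} to the latest node in a short interval, we see that for $\lambda\le m\le n$, every interval $J$ of length $t$ satisfies
\begin{equation}\label{density}
\#(Y_m\cap J)\le C\big(1+\lambda(mt/\lambda)^\alpha+mt\big).
\end{equation}
The same lemma shows that distinct points of $Y_n$ are at distance at least
\[
r:=c\,\lambda^{1-1/\alpha}/n.
\]

We now define the quadratic quantity. Fix a real even Schwartz function $\varphi$ whose Fourier transform is supported in $\frac12\le|\zeta|\le1$ and satisfies $\int_0^\infty\hat\varphi^2=1$. Define $\psi$ by $\hat\psi(\zeta)=|\zeta|\hat\varphi(\zeta)$. Write $\varphi_t=t^{-1}\varphi(\cdot/t)$, and likewise $\psi_t$. By \eqref{Hk} and Poisson summation,
\[
f_k(x,t):=\sum_{y\in Y_k}\varphi\Big(\frac{x-y}t\Big)=\frac1\pi\,\psi_t*H_k(x),
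\]
and this function vanishes for $t>1$. For a constant $\eta\in(0,1]$ and for $R\ge r$, set
\[
W_R(x,t)=\left(1+\frac{\eta^2(x-\xi)^2+t^2}{R^2}\right)^{-3/4},\qquad
Q_k(R)=\int_r^\infty\!\!\int_\R W_R\,f_k^2\,\frac{dx\,dt}{t^2}.
\]
Observe that $Q_k(R)$ increases with $R$.

Let $\mathcal B$ be the probability measure on $(0,1)$ proportional to $u^{-1/4}(1-u)^{-3/4}du$. Euler's integral gives $\int\frac{X}{X+u}\,d\mathcal B(u)=\big(\frac X{X+1}\big)^{3/4}$ for $X>0$. Therefore the probability density
\[
p(x)=\int_{1/2}^1\int_0^1\frac{v\sqrt u}2\,e^{-v\sqrt u\,|x|}\,d\mathcal B(u)\,\hat\varphi(v)^2\,dv
\]
satisfies
\begin{equation}\label{symbol}
1-\hat p(\zeta)=\int_0^\infty\left(\frac{\zeta^2}{\zeta^2+v^2}\right)^{3/4}\hat\varphi(v)^2\,dv.
\end{equation}
It is comparable to $(1+|x|)^{-5/2}$, and $\log p$ is $1$-Lipschitz. We put
\[
a_y=\left(1+\frac{\eta^2(y-\xi)^2}{R^2}\right)^{1/2},\qquad p_y(v)=\frac1{Ra_y}\,p\Big(\frac{v-y}{Ra_y}\Big).
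\]

\begin{lemma}\label{step}
For $2\le k<n$, with constants independent of $\eta$,
\[
Q_{k+1}(R)\le Q_k(R)+\sum_{y\in Y_{k+1}\setminus Y_k}a_y^{-3/2}\left(C\log\frac{2Ra_y}r-\frac2\pi\int\big(H_k-C_2\eta|H_k|\big)p_y\right).
\]
\end{lemma}

\begin{proof}
Write $W=W_R$. We use repeatedly that $W(x,t)\le(1+|x-y|/t)^{3/2}W(y,t)$.

We have $(f_{k+1}-f_k)^2\le C\sum_y|\varphi((x-y)/t)|$, the sum being over the new points. So this square contributes at most $C\sum_ya_y^{-3/2}\log(2Ra_y/r)$.

The cross term is $2\sum_yJ_y$, where
\[
J_y=\int_r^\infty\!\!\int W(x,t)\,f_k(x,t)\,\varphi_t(x-y)\,dx\,\frac{dt}t.
\]
For $t<r$, the separation of the points shows that the inner integral is $O(a_y^{-3/2}t^2/r^2)$. We may thus integrate from $t=0$, at the cost of $O(a_y^{-3/2})$.

Replace $W(x,t)$ by $W(y,t)$. By \eqref{symbol}, the resulting expression is obtained by applying the Fourier multiplier $\pi^{-1}a_y^{-3/2}(1-\hat p(Ra_y\zeta))$ to $H_k$ and evaluating at $y$. The function $H_k$ is smooth near $y$ and $H_k(y)=0$. So this expression equals
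\[
-\frac1\pi\,a_y^{-3/2}\int H_k\,p_y.
\]
The error made in the replacement is $\frac1\pi\int H_k(v)\int_0^\infty E(v,t)\frac{dt}t\,dv$, where
\[
E(v,t)=\int\big(W(x,t)-W(y,t)\big)\,\varphi_t(x-y)\,\psi_t(x-v)\,dx.
\]
To estimate $E$, scale to $R=1$ and put $a=a_y$ and $d=|v-y|$. For $i=1,2$,
\[
|\partial_x^iW(x,t)|\le C\eta\,(a+t)^{-3/2-i}\,(1+|x-y|/t)^4.
\]
The case $i=1$ gives
\[
|E(v,t)|\le C\eta\,(a+t)^{-5/2}(1+d/t)^{-3}.
\]
In the range $d\le t\le a$, we expand $W$ to second order instead. Since $\varphi$ and $\psi$ are even, $\int(x-y)\varphi_t(x-y)\psi_t(x-v)\,dx$ vanishes at $v=y$, and so it is $O(d/t)$. In this range, then,
\[
|E(v,t)|\le C\eta\,a^{-5/2}\left(\frac dt+\frac ta\right).
\]
The two bounds yield $\int_0^\infty|E(v,t)|\frac{dt}t\le C\eta(a+d)^{-5/2}\le C\eta\,a^{-3/2}p_y(v)$, as required.
\end{proof}

We fix $\eta$ so that $C_2\eta\le1/(2C_0)$; constants may now depend on it. The Cauchy--Schwarz inequality takes us back from $Q_k$ to the nodes. Fix a smooth function $\beta$ supported in $(-1,1)$, with $0\le\beta\le1$ and $\int\beta=1$.

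\begin{lemma}\label{CS}
For $2\le k\le n$ and $r\le\sigma\le R$,
\[
\left|\sum_{y\in Y_k}\beta\Big(\frac{y-\xi}\sigma\Big)-\frac{k\sigma}\pi\right|\le C\left(1+\sqrt{Q_k(R)}\right).
\]
\end{lemma}

\begin{proof}
Let $G(\cdot,t)=\varphi_t*\beta((\cdot-\xi)/\sigma)$. The mean density of $Y_k$ is $k/\pi$. By Calder\'on's reproducing formula, the difference to be estimated is a constant multiple of $\int_0^\infty\!\int f_k\,G\,dx\,dt/t^2$. Moreover,
\[
|G(x,t)|\le C\min\left(\frac{t^2}{\sigma^2},\frac\sigma t\right)\left(1+\frac{|x-\xi|}{\sigma+t}\right)^{-2}.
\]
For $t<r$ we have $|f_k|\le C$, so this range contributes $O(r/\sigma)$. For $t\ge r$ we apply the Cauchy--Schwarz inequality, together with
\[
\iint\frac{G^2}{W_R}\,\frac{dx\,dt}{t^2}\le C\int_0^\infty\min(t^4,t^{-2})\,(1+t)^{5/2}\,\frac{dt}{t^2}<\infty.\qedhere
\]
\end{proof}

\vskip0.2cm
We can now run the recursion. Constants $B,M,\varepsilon,P$ will be fixed in this order, and then $\lambda$ will tend to infinity. The constants written $C$ and $c$ do not depend on them. Put
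\[
k_i=\lceil2^{i-P}n\rceil,\qquad R_i=\frac{B\lambda}{k_i},\qquad U_i=Q_{k_i}(R_i),\qquad0\le i\le P.
\]
For large $\lambda$ we have $\lambda\le k_0$ and $R_0\le1$.

Let $k_0\le m\le n$ and $\lambda/m\le R\le MR_0$. Then $\log(R/r)=O(\log\lambda)$, and \eqref{density} gives
\begin{equation}\label{mass}
\sum_{y\in Y_m}a_y^{-3/2}\log(2a_y)\le CmR.
\end{equation}
By \eqref{excess}, $H_k-C_2\eta|H_k|\ge-C\lambda$ for $k\le n$. We sum Lemma \ref{step} over $k<m$, bounding $Q_2(R)$ like the square term in its proof. For large $\lambda$, this gives the rough estimate
\begin{equation}\label{rough}
Q_m(R)\le C\lambda\,mR.
\end{equation}

Apply Lemma \ref{CS} with $\sigma=R=R_i$, at the times $k_i$ and $k_{i+1}$. By \eqref{rough}, at least $(cB-C\sqrt B)\lambda$ points of $Y_{k_{i+1}}\setminus Y_{k_i}$ lie within $R_i$ of $\xi$. We fix $B\ge1/\varepsilon_0$ so that this number is at least $\lambda$. Let $\Omega_i$ be the least value of $\int|H_k|\,p_y$ over these points $y$, where $k$ is the time at which $y$ is added and $R=R_i$.

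For $k\ge k_i$ we have $\delta_k\le\lambda/k_i\le\varepsilon_0R_i$. So Lemma \ref{positive} applies to every $p_y$ and gives
\[
\int\big(H_k-C_2\eta|H_k|\big)p_y\ge\frac1{2C_0}\int|H_k|\,p_y-1.
\]
Lemma \ref{step} and \eqref{mass} now lead to the recursive inequality
\begin{equation}\label{rec}
U_{i+1}\le Q_{k_{i+1}}(R_i)\le U_i-c\lambda\,\Omega_i+o(\lambda^2).
\end{equation}
Since $U_0\le CB\lambda^2$ and $U_P\ge0$, there is $i<P$ with $\Omega_i\le CB\lambda/P$. Let this value be attained by the point $y$ at time $m$, and write $R=R_i$. The estimate that gave \eqref{rec}, started at time $m$, shows that
\begin{equation}\label{after}
U_P\le Q_m(R)+o(\lambda^2).
\end{equation}

We have $B\lambda\le mR\le2B\lambda$. We split the integral defining $Q_m(R)$ into three parts.

Where $|x-\xi|+t\ge MR$, we have $W_R\le CM^{-3/2}W_{MR}$. By \eqref{rough}, this part is at most $CBM^{-1/2}\lambda^2$.

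Where $|x-\xi|\le MR$ and $r\le t\le\varepsilon R$, inequality \eqref{density} gives
\[
|f_m|\le C\big(1+B\lambda(t/R)^\alpha\big),\qquad\int_{|x-\xi|\le MR}|f_m|\,dx\le CBM\lambda t.
\]
This part is at most $CB^2M\varepsilon^\alpha\lambda^2+o(\lambda^2)$.

In the remaining region, $|\psi_t(x-v)|\le C_{M,\varepsilon}\,p_y(v)$ for all $v$, so $|f_m|\le C_{M,\varepsilon}\,\Omega_i$. The measure of this region for $dx\,dt/t^2$ is at most $2M/\varepsilon$.

Inserting these bounds into \eqref{after}, we get
\[
\frac{U_P}{\lambda^2}\le\frac{CB}{\sqrt M}+CB^2M\varepsilon^\alpha+\frac{C'_{M,\varepsilon}B^2}{P^2}+o(1).
\]
The right side can be made as small as we please by choosing $M$, then $\varepsilon$, then $P$.

On the other hand, no point of $Y_n$ is at distance less than $\delta_n/2$ from $\xi$. Lemma \ref{CS}, with $k=n$, $\sigma=\delta_n/2$ and $R=R_P$, therefore gives $\lambda\le C(1+\sqrt{U_P})$. This is a contradiction.

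Hence $k\delta_k$ is bounded, which is the upper bound on the spacing. Inequality \eqref{excess} then gives \eqref{tau} for some $\tau>0$. Finally, Lemma \ref{count}, applied with a constant $\lambda$, gives the lower bound on the spacing. \qed

\begin{thebibliography}{99}

\bibitem{AN} V. Andrievskii and F. Nazarov, \emph{A simple upper bound for Lebesgue constants associated with Leja points on the real line}, J. Approx. Theory 275 (2022); arXiv:2111.04607.

\bibitem{BCR} J. Baglama, D. Calvetti and L. Reichel, \emph{Fast Leja points}, Electron. Trans. Numer. Anal. 7 (1998), 124--140.

\bibitem{BC} L. Bia\l as-Cie\.z and J.-P. Calvi, \emph{Pseudo Leja sequences}, Ann. Mat. Pura Appl. 191 (2012), 53--75.

\bibitem{BMMS} D. Bilyk, M. Mastrianni, R. W. Matzke and S. Steinerberger, \emph{Polarization and greedy energy on the sphere}, arXiv:2302.13067.

\bibitem{CP} J.-P. Calvi and Phung Van Manh, \emph{On the Lebesgue constant of Leja sequences for the unit disk and its applications to multivariate interpolation}, J. Approx. Theory 163 (2011), 608--622.

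\bibitem{Ch} A. Chkifa, \emph{New bounds on the Lebesgue constants of Leja sequences on the unit disc and their projections $\Re$-Leja sequences}, arXiv:1503.01731.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

\bibitem{Ou} M. Ouna\"{\i}es, \emph{A sharp bound on the Lebesgue constant for Leja points in the unit disk}, arXiv:1607.02006.

\bibitem{Po} C. Pouchol, \emph{Lebesgue constants of Leja sequences: a universal lower bound and improved upper bounds on the real line}, arXiv:2607.01836.

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{St} S. Steinerberger, \emph{Dynamically defined sequences with small discrepancy}, arXiv:1902.03269.

\bibitem{TT} R. Taylor and V. Totik, \emph{Lebesgue constants for Leja points}, IMA J. Numer. Anal. 30 (2010), 462--486.

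\bibitem{To} V. Totik, \emph{The Lebesgue constants for Leja points are subexponential}, J. Approx. Theory 287 (2023).

\bibitem{Wa} J. L. Walsh, \emph{Interpolation and approximation by rational functions in the complex domain}, 5th ed., American Mathematical Society, 1969.

\end{thebibliography}

\end{document}
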